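\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\const}{\mathrm{O}_*(1)}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RAND}{\ensuremath{\mathrm{RAND}}}
\newcommand{\DET}{\ensuremath{\mathrm{DET}}}

\title{Near-Tight Optimality Ratios for Top-$k$ Aggregation\\ with Distinct Grades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In top-$k$ aggregation, every object has a grade in each of $m$ sorted lists, and we seek the $k$ objects whose grades are best under a monotone function~$t$. Reading the next entry of a list costs~$c_S$, and looking up a grade costs~$c_R$. Fagin, Lotem and Naor gave instance optimal algorithms for databases with distinct grades, and asked whether their optimality ratios are the best possible. We show that they are not, and we give asymptotically tight bounds.

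If $t$ is the minimum or is strictly monotone in each argument, the best ratio that is independent of the costs was known to lie between $m/2$ and $5m$ or $4m+k$, respectively. We show that it is $m+\Oh(\sqrt{m\log m})$ and at least $m-1$ for randomized algorithms. For deterministic algorithms we place it between $1.16\,m$ and $(4/3+\mathrm{o}(1))\,m$ for large~$m$, so randomization helps. For strictly monotone functions we reduce the ratio from $m^2c_R/c_S$ to $\frac{m-2}{2}\,c_R/c_S+\Oh(m\sqrt{c_R/c_S})$ when $c_R\ge c_S$. The leading term equals the known lower bound.
\end{abstract}

\section{Introduction}

Many search systems rank objects by combining scores that come from separate sources. An image may be graded by colour and by texture, or a restaurant by price and by distance. Each of the $m$ sources keeps its objects sorted by grade. It supports \textbf{sorted access}, which returns the next entry at cost~$c_S$, and \textbf{random access}, which returns the grade of a named object at cost~$c_R$. An aggregation function~$t$, such as the minimum or the average, turns the $m$ grades of an object into an overall grade. The task is to find the $k$ best objects cheaply. We write $h=c_R/c_S$.

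Fagin, Lotem and Naor~\cite{FLN} introduced \textbf{instance optimality} to study this problem. An algorithm has \textbf{optimality ratio}~$c$ if, on every database, it pays at most $c$ times as much as any other correct algorithm, up to an additive constant. It is \textbf{tightly} instance optimal if no smaller ratio is possible. They obtained tight results when the competitor is restricted, either to sorted access or to looking up only objects it has already seen.

Against unrestricted competitors, ties between grades can rule out any bounded ratio. They therefore considered databases in which the grades in each list are distinct, and proved that their threshold algorithm (TA) and their combined algorithm (CA) are instance optimal there. In these cases their upper and lower bounds do not match. They asked whether TA and CA are nevertheless tightly instance optimal and, if not, which algorithms are.

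The main difficulty is that there are two ways of ruling out an object. The competitor may look up one bad grade, or it may read one list far enough to dismiss many objects together. An algorithm knows neither which way is cheaper nor which list to use. Guarding separately against each of the two ways costs a factor of about~$m$, so a ratio well below $2m$ requires the two kinds of access to help each other.

\subparagraph*{Our contribution.}
We first consider strictly monotone functions. For $h\ge1$, TA has ratio at most $m^2h$, and for some such function no deterministic algorithm has ratio below $\frac{m-2}{2}h$~\cite{FLN}. We give a deterministic algorithm with ratio $\frac{m-2}{2}h+\Oh(m\sqrt h)$. For every $m\ge3$ the lower bound is thus asymptotically exact as $h$ grows.

Our main results concern the minimum and the functions that are strictly monotone in each argument, such as the average. Here the ratio can be made independent of the costs. For $h\ge1$, CA achieves $5m$ and $4m+k$, respectively, and the known lower bound, for the minimum, is $m/2$~\cite{FLN}. We prove the following bounds on the best ratio that is independent of the costs.
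\begin{center}
\begin{tabular}{lcc}
\hline
 & lower bound & upper bound\\
\hline
randomized & $m-1$ & $m+\Oh(\sqrt{m\log m})$\\
deterministic & $1.16\,m$ for large $m$ & $\frac43m+\Oh(\sqrt{m\log m})$\\
\hline
\end{tabular}
\end{center}
The upper bounds hold for all positive costs and do not depend on~$k$. The lower bounds hold for the minimum and for every continuous function that is strictly monotone in each argument. The randomized ratio is therefore determined up to lower-order terms. We do not determine the leading constant for deterministic algorithms.

Both upper bounds come from one scheme. It looks up one grade at a time, and it records for each object the list in which it was last probed. If many objects are never examined again after a probe in the same list, then that list is read further.

\subparagraph*{Literature overview.}
The access model is due to Fagin~\cite{Fagin}. Algorithms essentially equal to TA were found independently by Nepal and Ramakrishna~\cite{NR} and by G\"untzer, Balke and Kie{\ss}ling~\cite{GBK}. The rule of examining the object with the largest upper bound, which we also follow, appears in CA and in the work of Bruno, Gravano and Marian~\cite{BGM} and of Chang and Hwang~\cite{CH}. Bast \emph{et al.}~\cite{Bast} schedule the two kinds of access using statistics of the data. See~\cite{IBS} for a survey. We are not aware of earlier improvements to the bounds quoted above.

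We use three ideas from other areas. Lemma~\ref{lem:witness} identifies a set of accesses of which the competitor must make at least one; this is a witness set in the sense of Bruce \emph{et al.}~\cite{BHKR}. Our algorithms buy an access once enough money has been set aside for it. Charikar \emph{et al.}~\cite{CFGKRS} use such investments for priced information, and Erlebach, Hoffmann and de~Lima~\cite{EHL} let several subproblems pool their budgets to pay for a common query. Finally, our deterministic algorithm replaces random choices by cyclic pointers, as in rotor walks~\cite{HP}.

\subparagraph*{Organization of the paper.}
Section~\ref{sec:prelim} contains the model and the facts shared by our algorithms. Section~\ref{sec:strict} treats strictly monotone functions. Section~\ref{sec:main} gives the upper and lower bounds that are independent of the costs, and Section~\ref{sec:final} lists what remains open.

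\section{Preliminaries and Definitions}
\label{sec:prelim}

A \textbf{database} consists of $N\ge k$ objects, each with a grade in $[0,1]$ in each of $m\ge2$ lists. Every list is sorted by decreasing grade, and no two grades in the same list are equal. A sorted access beyond the last entry reports the end of the list. A random access may use any name, even one that has not been seen, and reports if there is no such object. The number $N$ is not given to the algorithm.

The function $t\colon[0,1]^m\to\mathbb R$ is non-decreasing in each argument. It is \textbf{strictly monotone} if it increases whenever all arguments increase, and \textbf{strictly monotone in each argument} if it increases whenever one argument increases. The minimum has the first property but not the second. We denote the $k$-th largest overall grade by~$\theta$.

An algorithm is \textbf{correct} if, on every database, it outputs $k$ objects whose overall grades are at least those of all other objects. A randomized algorithm must be correct for every outcome of its random choices. Let $\opt$ be the least cost of a correct algorithm on the given database. An algorithm has optimality ratio $c$ if its expected cost is always at most $c\cdot\opt+\const$. Here $\const$ denotes a quantity bounded independently of the database; it may depend on $m$, $k$, $t$ and the costs. The notation $\Oh(\cdot)$ hides only absolute constants.

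If the answers to some set of accesses determine a correct output, then its cost is an upper bound on $\opt$. Indeed, an algorithm can try those accesses first and read the whole database if the answers are not the expected ones.

For an example, let $t$ be the minimum and $k=1$. Each list starts with $d$ objects of its own with grades above $3/4$, followed by a common object $w$ with a grade in $(1/2,3/4)$. All other grades are below $1/2$. It suffices to read $d+2$ entries of two lists and to look up~$w$, so $\opt\le 2dc_S+\const$. TA reads all lists to depth at least $d$ and looks up all grades of every object it sees. Its ratio is therefore at least $m(m-1)h/2$.

\medskip

Our algorithms share the following framework. They start with one sorted access in each list. Let $b_i$ be the last grade read by sorted access in list~$i$. For an object $o$ that has been seen, let $U(o)$ be the set of lists in which its grade is unknown. Let $u(o)$ be the vector of its known grades, completed by $b_i$ for $i\in U(o)$, and let $B(o)=t(u(o))$. The object is \textbf{open} if $U(o)\neq\emptyset$. The unseen objects are represented by a virtual object $*$ with $U(*)=[m]$, which is open until the end of some list has been reported.

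The algorithm stops as soon as there are $k$ fully known objects whose overall grades are at least $B(o)$ for every open~$o$. It then outputs the $k$ best fully known objects, which is correct. Until then it works in iterations. The \textbf{leader} of an iteration is an open object $o$ with maximum $B(o)$. Ties are broken in favour of an object that has a known grade equal to $B(o)$.

Each list has an \textbf{account}, into which the algorithm makes deposits. Whenever the account holds at least $c_S$, that amount is withdrawn and a sorted access is made in the list, even if its end has been reached.

For the analysis we fix a database and a cheapest correct run on it, which we call the \textbf{optimum}. Let $Y$ be its output and $s_i$ its number of sorted accesses in list~$i$. At an extra cost of $\const$ we may assume that $s_i\ge1$. Let $R(o)$ be the set of lists in which it makes a random access to~$o$, with $R(*)=\emptyset$. List $i$ is \textbf{lagging} if our algorithm has made at most $s_i$ sorted accesses in it. We write $J$ for the set of lagging lists at the start of an iteration. This set can only shrink. In our algorithms each iteration deposits $\const$, which gives the following.

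\begin{proposition}
\label{prop:deposit}
The deposits into list $i$ in iterations with $i\in J$ total at most $s_ic_S+\const$.
\end{proposition}

\begin{lemma}
\label{lem:basic}
Every leader $o$ has $B(o)\ge\theta$. Moreover, there is a set $X$ of at most $m$ real objects such that the following holds whenever $o\notin Y$ is open and $U(o)\cap(J\cup R(o))=\emptyset$.
\begin{enumerate}
\item[(a)] $B(o)\le\theta$.
\item[(b)] If $t$ is strictly monotone, $o\notin X$, and the optimum learns at most one grade of $o$, then $B(o)<\theta$. This includes the case $o=*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If every open object had $B(o)<\theta$, then all objects with overall grade at least $\theta$ would be fully known, and the algorithm would have stopped.

For each list with $s_i<N$, choose $z_i$ strictly between its $s_i$-th and $(s_i+1)$-th grades. For a real object $o\notin Y$, let $v(o)$ be the vector of the grades of $o$ that the optimum learns, completed by the~$z_i$. If we replace the grades of $o$ by $v(o)$, then grades remain distinct and the optimum receives the same answers. It still outputs $Y$, which contains an object of overall grade~$\theta$. Hence $t(v(o))\le\theta$.

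If $*$ is open and $J=\emptyset$, then $s_i<N$ for all $i$, and we put $v(*)=(z_1,\dots,z_m)$. The optimum does not notice a new object with these grades and an unused name, so $t(v(*))\le\theta$ as well.

Now let $o$ be as in the statement. For $i\in U(o)$ we have read more than $s_i$ entries of list~$i$, and $i\notin R(o)$. Thus the optimum does not learn this grade, and $b_i<z_i$. Any grade of $o$ that we know and the optimum does not learn is also below~$z_i$. So $u(o)\le v(o)$, with strict inequality in every coordinate that the optimum does not learn. This proves (a), and it proves (b) if the optimum learns no grade of~$o$.

For each $i$, consider the objects outside $Y$ of which the optimum learns only the grade in list~$i$. Put into $X$ the one for which this grade is largest, if there is any, and call it $o_i$. If $o$ is another of these objects, then $u(o)<v(o_i)$ in every coordinate. Hence $B(o)<t(v(o_i))\le\theta$.
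\end{proof}

\section{Strictly Monotone Functions}
\label{sec:strict}

Fagin, Lotem and Naor~\cite[Theorem~9.2]{FLN} proved that, for the strictly monotone function $\min\{x_1+x_2,x_3,\dots,x_m\}$, no deterministic algorithm has optimality ratio below $\frac{m-2}{2}h$ on databases with distinct grades.

We match this bound with an algorithm that is essentially CA with a different frequency of random accesses. Let $a=\min\{c_R,\sqrt{c_Rc_S}\}$. In each iteration we look up all unknown grades of the leader, unless it is~$*$, and then deposit $a$ into every list.

\begin{theorem}
\label{thm:strict}
For every strictly monotone $t$, this algorithm has optimality ratio at most
\[
\frac{m-2}{2}\,h+\frac52\,m\cdot\max\{1,\sqrt h\}.
\]
\end{theorem}

\begin{proof}
Let the optimum make $S$ sorted and $R$ random accesses. Each iteration accounts for a cost of at most $ma+(m-1)c_R$. Some list is lagging in all iterations with $J\ne\emptyset$, so by Proposition~\ref{prop:deposit} there are at most $Sc_S/a+\const$ of them.

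Consider the iterations with $J=\emptyset$. By Lemma~\ref{lem:basic} their leaders are real objects, and a real object leads at most once. At most $k+m$ of these leaders are in $Y\cup X$, and at most $R$ have $R(o)\ne\emptyset$. By Lemma~\ref{lem:basic}(b), the optimum sees each remaining leader under sorted access in at least two lists. So there are at most $S/2$ remaining leaders. As $J=\emptyset$, we know those two grades too, and we make at most $m-2$ random accesses for each of them. The total cost is thus at most
\[
\bigl(ma+(m-1)c_R\bigr)\Bigl(\frac{Sc_S}{a}+R\Bigr)+\bigl(ma+(m-2)c_R\bigr)\frac S2+\const .
\]
The coefficient of $Rc_R$ is at most $2m-1$, because $a\le c_R$. The coefficient of $Sc_S$ is
\[
m+(m-1)\frac{c_R}{a}+\frac m2\cdot\frac{a}{c_S}+\frac{m-2}{2}\,h,
\]
and both $c_R/a$ and $a/c_S$ are at most $\max\{1,\sqrt h\}$.
\end{proof}

\section{Ratios Independent of the Costs}
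\label{sec:main}

For the upper bounds in this section, $t$ is the minimum or is strictly monotone in each argument. We scale the costs so that $c_R=1$. We first describe the scheme and the part of the analysis that is common to its two versions. Then we analyze each version, and at the end we give lower bounds.

For these functions, almost every leader points to an access of the optimum.

\begin{lemma}
\label{lem:witness}
There is a set $E$ of at most $k+m$ real objects such that every leader $o\notin E$ satisfies $U(o)\cap(J\cup R(o))\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $E$ consist of $Y$ and the objects that have some grade equal to~$\theta$. By Lemma~\ref{lem:basic}, it suffices to show that a leader $o$ with $B(o)=\theta$ is in~$E$.

Since the algorithm has not stopped, some object $w$ with overall grade at least $\theta$ is not fully known. Let $o'=w$ if $w$ has been seen, and $o'=*$ otherwise. Each unknown grade of $w$ is strictly below the corresponding~$b_i$. If $t$ is strictly monotone in each argument, this gives $B(o')>\theta$, which contradicts the choice of the leader. If $t$ is the minimum, then $B(o')=\theta$, while $b_i>\theta$ for all $i\in U(o')$. So $o'$ has a known grade equal to~$\theta$. By the tie-breaking rule so does~$o$, and $o\in E$.
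\end{proof}

One iteration of the scheme is shown in Algorithm~\ref{alg:main}. We call its random accesses \textbf{probes}. The set $M(o)$ contains the lists in which $o$ has not been probed, so $U(o)\subseteq M(o)$. To keep the analysis uniform, a probe is made even if the grade is already known. An object that has been probed is \textbf{parked} at the list of its latest probe. The \textbf{load} of a list is the number of objects parked at it.

\begin{algorithm}[ht]
$o\leftarrow$ the leader\;
\eIf{$o=*$}{
  deposit $c_S$ into every list\;
}{
  \If{$o$ is the leader for the first time}{
    $M(o)\leftarrow[m]$, and deposit $\delta$ into every list\;
  }
  choose $j\in M(o)$ and make a random access to $o$ in list $j$\;
  remove $j$ from $M(o)$ and park $o$ at $j$\;
  \If{the load of $j$ is larger than ever before}{
    deposit $1$ into list $j$\;
  }
}
\caption{One iteration of \RAND\ and \DET}
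\label{alg:main}
\end{algorithm}

The two versions differ in $\delta$ and in the choice of~$j$.
\begin{itemize}
\item \RAND\ uses $\delta=1/2$ and chooses $j\in M(o)$ uniformly at random.
\item \DET\ uses $\delta=1/3$. For each set $M\subseteq[m]$ it keeps a pointer, shared by all objects, that runs cyclically through~$M$. It takes $j$ from the pointer of the set $M(o)$ and advances that pointer.
\end{itemize}
Both terminate, since each iteration either shrinks some $M(o)$ or advances all lists while $*$ is open.

Let $y$ be the number of iterations led by~$*$, and let $x$ be the number of real objects that are ever the leader. Sums over $o$ range over these $x$ objects. Let $P_o$ be the number of probes of~$o$, let $a_o=|J|$ when $o$ first leads, and let $r_o=|R(o)|$. Let $\Lambda$ be the sum over all lists of their maximum loads. The cost of the algorithm is at most
\begin{equation}
\label{eq:cost}
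mc_Sy+\sum_o(P_o+\delta m)+\Lambda+\const .
\end{equation}

A probe of $o$ in list $j$ is a \textbf{hit} if $M(o)\cap J=\{j\}$ just before it, and it is \textbf{late} if $M(o)\cap J=\emptyset$ just before it. All probes of $o$ after a hit are late. By Lemma~\ref{lem:witness}, an object $o\notin E$ with a late probe has $r_o\ge1$. Let $Z_o=1$ if the last probe of $o$ is a hit, and $Z_o=0$ otherwise.

\begin{lemma}
\label{lem:credit}
In every execution, $c_Sy+\sum_o(\delta a_o+Z_o+r_o)\le\opt+\const$. Furthermore, $x\le\opt/\delta+\const$.
\end{lemma}

\begin{proof}
The optimum pays at least $\sum_or_o$ for random accesses. By Proposition~\ref{prop:deposit}, it remains to show that the other terms count deposits into lagging lists.

If $*$ leads, then $J\ne\emptyset$ by Lemma~\ref{lem:witness}, so a lagging list receives~$c_S$. When $o$ first leads, the lagging lists receive $\delta a_o$. Now suppose that exactly $z\ge1$ objects have a hit in list $j$ as their last probe. After the latest of these hits, all $z$ are parked at~$j$. By then the last line of Algorithm~\ref{alg:main} has deposited at least $z$ into list~$j$, and $j$ was lagging at the start of every iteration so far.

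For the second claim, note that every $o\notin E$ has $a_o\ge1$ or $r_o\ge1$.
\end{proof}

An object can be parked at all $m$ lists in turn, so the trivial bound on $\Lambda$ is $mx$. The next lemma shows that an object is rarely at a list at the moment when its load peaks.

\begin{lemma}
\label{lem:load}
For both \RAND\ and \DET, $\Ex[\Lambda]\le\Oh(\sqrt{m\log m})\cdot\opt+\const$.
\end{lemma}

\begin{proof}
Say that a probe of $o$ is made \emph{from} $M$ if $M(o)=M$ just before it. Let $\Delta$ be the least number with the following property: for every $M$, every $j\in M$ and every interval of iterations containing $n$ probes from $M$, at most $n/|M|+\Delta$ of these probes are in list~$j$.

For \DET\ we have $\Delta\le1$. For \RAND, draw in advance, for each $M$, an infinite sequence of independent uniform choices to be used by the probes from~$M$. Let $D_{M,j}(n)$ be the number of occurrences of $j$ among the first $n$ choices, minus $n/|M|$. Put $\eta=m^{-3}2^{-m-1}$ and
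\[
\Gamma=\max_{M,j}\ \sup_{n\ge0}\ \bigl(|D_{M,j}(n)|-\eta n\bigr).
\]
Hoeffding's inequality gives $\Pr[|D_{M,j}(n)|\ge\eta n+s]\le2e^{-2\eta^2n-4\eta s}$ for $s\ge0$, so $\Ex[\Gamma]=\const$. There are at most $mx$ probes, hence $\Delta\le2\eta mx+2\Gamma$. For both versions it follows that
\begin{equation}
\label{eq:disc}
m^22^m\,\Ex[\Delta]\le\Ex[x]+\const .
\end{equation}

Fix an execution and ignore the lists that are never probed. Let $\tau_j$ be the iteration at whose end list $j$ first has its maximum load, and renumber the lists so that $\tau_1<\tau_2<\cdots$. Then $\Lambda$ is the number of pairs $(o,j)$ such that $o$ is parked at $j$ at the end of iteration~$\tau_j$.

Let $w\in[m]$. For a fixed $o$, let $j_1<j_2<\cdots$ be the lists in its pairs. At most $1+m/w$ of them come first or exceed their predecessor by more than~$w$. Consider any other one, say $j_{s+1}\le j_s+w$. Object $o$ was probed in list $j_{s+1}$ in an iteration in $(\tau_{j_s},\tau_{j_{s+1}}]$. This iteration lies in $(\tau_l,\tau_{l+1}]$ for some $l$ with $l<j_{s+1}\le l+w$.

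So it suffices to count, over all $l$, the probes in the interval $(\tau_l,\tau_{l+1}]$ that go to one of the lists $l+1,\dots,l+w$. By the definition of $\Delta$, their number is at most $mw2^m\Delta$ plus the sum of $w/|M|$ over all probes, where $M$ is the set from which the probe is made. The probes of one object contribute at most $wH_m$ to this sum, where $H_m$ is the $m$-th harmonic number. Therefore
\[
\Lambda\le\Bigl(1+\frac mw+wH_m\Bigr)x+m^22^m\Delta .
\]
Take $w=\lceil\sqrt{m/H_m}\,\rceil$, and apply \eqref{eq:disc} and Lemma~\ref{lem:credit}.
\end{proof}

\subsection{The Randomized Algorithm}

\begin{theorem}
\label{thm:rand}
For all costs, \RAND\ has optimality ratio $m+\Oh(\sqrt{m\log m})$.
\end{theorem}

\begin{proof}
Consider an object $o\notin E$, and condition on the execution up to the moment when it first leads. This fixes~$a_o$, and $R(o)$ is fixed by the database. We claim that
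\begin{equation}
\label{eq:perobject}
\Ex[P_o]+\frac m2\ \le\ \Bigl(m+\frac12\Bigr)\Bigl(\frac{a_o}{2}+\Ex[Z_o]+r_o\Bigr).
\end{equation}
The lists in which $o$ is probed form a prefix of a uniformly random permutation of~$[m]$. In such a permutation, the first of $r$ given lists has expected position $(m+1)/(r+1)$, and the last has expected position $r(m+1)/(r+1)$. There are three cases.
\begin{itemize}
\item $a_o\ge3$, or both $a_o\ge1$ and $r_o\ge1$. The left side of \eqref{eq:perobject} is at most $3m/2$, and the right side is at least that.
\item $a_o=0$. By Lemma~\ref{lem:witness}, $r_o\ge1$, and $o$ never leads again once it has been probed in all lists of $R(o)$. So $\Ex[P_o]\le r_o(m+1)/2$, which gives \eqref{eq:perobject}.
\item $a_o\in\{1,2\}$ and $r_o=0$. Then $o$ has no late probe, so $Z_o$ is its number of hits. A probe made while $|M(o)\cap J|=1$ is a hit with probability at least $1/m$. The expected number of such probes is thus at most $m\,\Ex[Z_o]$. Probes with $|M(o)\cap J|=2$ occur only if $a_o=2$, and only until one of the two lists is chosen. Their expected number is then at most $(m+1)/3\le m/2$. Altogether, $\Ex[P_o]+m/2\le m\,\Ex[Z_o]+ma_o/2$.
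\end{itemize}
The objects in $E$ contribute $\const$ to \eqref{eq:cost}. By \eqref{eq:perobject} and Lemma~\ref{lem:credit}, the first two terms of \eqref{eq:cost} have total expectation at most $(m+1/2)\opt+\const$. Lemma~\ref{lem:load} bounds the third.
\end{proof}

\subsection{The Deterministic Algorithm}

Against a deterministic algorithm, the adversary can always put a bad grade in the list that is probed last. It can also choose which objects need a random access after seeing where they were probed. The pointers still guarantee the right number of hits in total, and we use this through a potential function.

\begin{theorem}
\label{thm:det}
For all costs, \DET\ has optimality ratio $\frac43m+\Oh(\sqrt{m\log m})$.
\end{theorem}

\begin{proof}
Let $W=4m/3$ and $g(z)=\max\{z,0\}^2/4$. Note that $g(z)-g(z-2)\ge z-1$ for all real~$z$. For $0\le s\le n\le m$, define
\[
f_0(n)=0,\qquad f_1(n)=\frac{g(2n-W)}{n},\qquad f_2(n)=\frac{5n}{9},\qquad f_s(n)=n\quad(s\ge3).
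\]
As $2n-W\le2n/3$, we have $f_1(n)\le n/9$. So $f_s(n)$ is non-decreasing in~$s$. The potential $\Phi$ is the sum of $f_{|M(o)\cap J|}(|M(o)|)$ over the real objects that have led so far. It is non-negative, it grows by $f_{a_o}(m)$ when $o$ first leads, and it does not grow when $J$ shrinks between iterations.

We give each probe a \textbf{price}. A late probe has price~$0$, a hit made from a set of size $n$ has price $n-W$, and any other probe has price~$1$.

Fix $J$ and a non-empty set $M$, and let $n=|M|$ and $s=|M\cap J|$. We claim that the price of a probe from $M$ plus the new potential of the object, averaged over $j\in M$, is at most $f_s(n)$. This is immediate for $s=0$ and for $s\ge3$. For $s=1$, the average is
\[
\frac{(n-W)+(n-1)+g(2n-2-W)}{n}\le\frac{g(2n-W)}{n}.
\]
For $s=2$ we have $n\ge2$, and the average is at most
\[
1+\frac2n\cdot\frac{n-1}{9}+\frac{n-2}{n}\cdot\frac{5(n-1)}{9}=\frac{5n-4+8/n}{9}\le\frac{5n}{9}.
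\]

The set $J$ takes at most $m+1$ values, each during an interval of iterations. Within one interval, the probes from $M$ split into full cycles of the pointer and fewer than $m$ further probes. By the claim, the prices and potential changes in a full cycle sum to at most zero. The further probes, over all $J$ and $M$, contribute $\const$. Writing $\pi_o$ for the total price of the probes of~$o$, we obtain
\begin{equation}
\label{eq:price}
\sum_o\pi_o\le\sum_of_{a_o}(m)+\const .
\end{equation}

Let $o\notin E$. If $o$ has a hit or a late probe, then $Z_o+r_o\ge1$. A hit from a set of size $n$ is followed by at most $n-1$ probes, and in any case there are at most $m\le W$ late probes. Hence $P_o\le\pi_o+W(Z_o+r_o)$. Moreover, $f_a(m)+m/3\le Wa/3$ for all $a\ge1$, since the left side equals $4m/9$ for $a=1$, $8m/9$ for $a=2$, and $4m/3$ for $a\ge3$. So, if $a_o\ge1$,
\[
P_o+\frac m3\ \le\ \pi_o-f_{a_o}(m)+W\Bigl(\frac{a_o}{3}+Z_o+r_o\Bigr).
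\]
This also holds if $a_o=0$, because then $\pi_o=0$, $r_o\ge1$ and $P_o+m/3\le W$.

We sum over all objects, noting that those in $E$ contribute $\const$. By \eqref{eq:price} and Lemma~\ref{lem:credit}, the first two terms of \eqref{eq:cost} total at most $W\cdot\opt+\const$. Lemma~\ref{lem:load} bounds the third.
\end{proof}

\subsection{Lower Bounds}

We now assume that $t$ is continuous and strictly monotone, and that $t(v)<t(1,\dots,1)$ for all $v\ne(1,\dots,1)$. This covers the minimum and all continuous functions that are strictly monotone in each argument. We give the proofs for $k=1$. For larger $k$, add $k-1$ objects at the top of every list, which changes the bounds on $\opt$ by $\const$.

We use open intervals $I_0,\dots,I_{m-1}$, each lying above the next and bounded away from~$1$, with the following property:
\begin{quote}
For $p\le m-2$, an object with all grades in $I_0\cup\dots\cup I_p$ is strictly better than every object that has a grade of at most $\sup I_{p+1}$.
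\end{quote}
To construct them, start with $I_{m-1}=(1/4,1/2)$. Given $\beta=\sup I_{p+1}<1$, let $\gamma$ be the largest value of $t$ on a vector with one entry $\beta$ and all other entries~$1$. Then $\gamma<t(1,\dots,1)$, so there is $\alpha\in(\beta,1)$ with $t(\alpha,\dots,\alpha)>\gamma$. Put $I_p=(\alpha,(1+\alpha)/2)$.

\begin{theorem}
\label{thm:lbrand}
Let $\lambda=\ln(h/m)>1$. Every randomized algorithm has optimality ratio at least $(m-1)\frac{\lambda-1}{\lambda+1}$. Hence no ratio below $m-1$ can be achieved for all costs.
\end{theorem}

\begin{proof}
Scale the costs so that $c_S=1$ and $c_R=h$. Let $L\ge m$ be a large integer, $C=(L-1)h$ and $Q=\lceil Lh\rceil$. We define a database~$D$.
\begin{itemize}
\item List~1 starts with $L$ \emph{candidates} with grades in $I_0$. The last of them is called~$w$.
\item Each list $j\ge2$ starts with $Q$ \emph{fillers} of its own, followed by $w$, all with grades in~$I_0$.
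\item All other grades are in $I_1$. In every list, the $Q$ highest of these belong to the same $Q$ \emph{padding} objects.
\end{itemize}
The fillers have distinct random names. We draw them from a set so large that, with probability at least $1-1/C$, an algorithm does not guess the name of an unseen filler before its cost reaches~$C$.

The unique best object is~$w$. No correct algorithm stops on $D$ at a cost below~$C$. Otherwise some candidate $o\ne w$ has received no random access, and only fillers have been read in lists $2,\dots,m$. We could then raise the grades of $o$ in these lists to just above those of $w$, which makes $o$ better than $w$ without changing any answer.

For $2\le j\le m$ and integers $d$ with $L\le d\le Lh/m$, obtain $D_{j,d}$ from $D$ by deleting all but the first $d$ fillers of list~$j$. On $D_{j,d}$ it suffices to read $L+1$ entries of list~1 and $d+2$ entries of list~$j$, and to look up~$w$. So $\opt\le L+d+\const$.

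Run the given algorithm on~$D$. Let $T(j,d)$ be the cost incurred before its $(d+1)$-th sorted access in list~$j$, or $C$ if that cost exceeds $C$ or the access never happens. Up to that point the run on $D_{j,d}$ is the same, unless the name of an unseen filler is guessed. The expected cost on $D_{j,d}$ is thus at least $\Ex[T(j,d)]-1$. If the algorithm has ratio~$c$, then
\[
\Ex[T(j,d)]\le c\,(L+d)+\const .
\]

There are at most $(m-1)Lh/m\le C$ pairs $(j,d)$, and they correspond to different accesses. So the $r$-th smallest of the values $T(j,d)$ is at least $r-1$. By the rearrangement inequality,
\[
\sum_{j,d}\frac{T(j,d)}{d^2}\ \ge\ (m-1)^2\sum_d\frac{d-L}{d^2}.
\]
As $L\to\infty$, we have $\sum_d1/d\to\lambda$, $\sum_dL/d^2\to1-m/h$ and $\sum_d1/d^2\to0$. Combining the two displayed inequalities gives $c\,(\lambda+1)\ge(m-1)(\lambda-1)$.
\end{proof}

The database $D$ also shows that CA itself, and not only its analysis, is far from the optimal ratio. Let $h$ be an integer and let $Q$ be much larger than $Lh$. CA reads $h$ entries of every list for each object that it looks up, and it looks up all missing grades of that object. It must look up at least $L-1$ candidates, at a cost of $(2m-1)c_R$ each, while $\opt\le L(c_R+c_S)+\const$. Its ratio is thus at least $(2m-1)h/(h+1)$.

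\begin{theorem}
\label{thm:lbdet}
If $m$ and $h$ exceed a sufficiently large absolute constant, then every deterministic algorithm has optimality ratio greater than $1.16\,m$.
\end{theorem}

\begin{proof}
Let $n=m-1$, $c_R=1$ and $c_S=1/h$. Consider a deterministic algorithm with ratio $\rho n$. We may assume that $\rho\le7/6$, as otherwise we are done.

List~1 starts with $L$ candidates with grades in~$I_0$. Each list $j\ge2$ starts with $Q$ fillers of its own, with grades in $I_0$ that we call \emph{high}. The other grades of the fillers are in~$I_n$. The grades of the candidates in lists $2,\dots,m$ are chosen adaptively. When the algorithm asks for the $p$-th new grade of a candidate in these lists, the adversary gives a fresh value in $I_p$. We call this an \emph{answer}. A candidate with fewer than $n$ answers is \emph{incomplete}. This strategy is well defined as long as at most $Q$ entries of each list have been read.

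Suppose that candidate $w$ has at most $p$ answers, where $1\le p<n$. The \emph{$(w,p)$-completion} is the following database. The unanswered grades of $w$ are put in~$I_p$. The unanswered grades of the other candidates, and the high grades of fillers that have not been revealed, are put in~$I_n$. This is consistent with everything the algorithm has seen. Every object other than $w$ has a grade in $I_n$, so $w$ is the unique best object. To prove this, it suffices to read $L+1$ entries of list~1, to look up $w$, and to look up one grade of each other candidate. Hence every completion has
\begin{equation}
\label{eq:cert1}
\opt\le L(1+1/h)+\const .
\end{equation}

While some candidate is incomplete, \eqref{eq:cert1} bounds the cost of the algorithm independently of~$Q$. We choose $Q$ so large that it cannot read $Q$ entries within that cost. It also cannot stop while two candidates are incomplete, because either could be the best object. So it receives at least $n(L-1)$ answers while some candidate is still incomplete.

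Fix $p$ with $1\le p<n$, let $q=p/n$, and let $L\ge n$. Consider the moment at which exactly $pL$ answers have been given. Let $F_j$ be the number of high filler grades revealed in list $j$ by then, and put $d=\sum_jF_j/(hnL)$. Revealing these grades has cost at least $dnL$, since $c_R\ge c_S$. The previous paragraph and \eqref{eq:cert1} give, as $L\to\infty$,
\begin{equation}
\label{eq:lb1}
1+d\le\rho\,(1+1/h)+\mathrm{o}(1).
\end{equation}

At the same moment some candidate $w$ has at most $p$ answers. In the $(w,p)$-completion there is a second way to prove that $w$ is best. Choose two different lists $j,j'\ge2$ uniformly at random. Read $L+1$ entries of list~1, and read $j$ and $j'$ down to the first grade below~$I_p$. This takes at most $F_j+F_{j'}+3L+3$ sorted accesses. It rules out every object other than $w$, except for the candidates whose first $p$ answers include both $j$ and~$j'$. The expected number of those is at most $L\,\frac{p(p-1)}{n(n-1)}\le Lq^2$. We look up one grade of each of them, and all grades of~$w$. Therefore $\opt\le L(2d+q^2+3/h)+\const$. The algorithm has already paid at least $pL+dnL$, so
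\begin{equation}
\label{eq:lb2}
q+d\le\rho\,(2d+q^2+3/h)+\mathrm{o}(1).
\end{equation}

Add $4/3$ times \eqref{eq:lb1} to \eqref{eq:lb2}. The terms in $d$ can be dropped because $2\rho\le7/3$. Letting $L\to\infty$, we get
\[
\rho\ \ge\ \frac{q+4/3}{q^2+4/3+5/h}.
\]
Choose $p=\lfloor3n/7\rfloor$. As $m$ and $h$ grow, the right side tends to $259/223>1.161$, and the theorem follows.
\end{proof}

\section{Final Remarks}
\label{sec:final}

On databases with distinct grades, neither TA nor CA is tightly instance optimal. Theorem~\ref{thm:strict} gives the best deterministic ratio for the class of strictly monotone functions up to a factor $1+\Oh(h^{-1/2})$, for $m\ge3$ and $h\ge1$. Theorems~\ref{thm:rand} and~\ref{thm:lbrand} give the best randomized ratio that is independent of the costs, for the minimum and the average among others, up to a factor $1+\Oh(\sqrt{\log m/m})$.

Some parts of the question remain open. For deterministic algorithms and ratios independent of the costs, we only know that the leading constant lies between $1.16$ and $4/3$. Our lower bounds need random access to be expensive, so smaller ratios may be possible for moderate values of~$h$. Finally, the additive constants in Section~\ref{sec:main} are exponential in~$m$. The definition of instance optimality allows this, but polynomial constants would be preferable.

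\end{document}
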